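\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\nc}{\newcommand}
\nc{\bbN}{\mathbb{N}} \nc{\bbP}{\mathbb{P}} \nc{\bbQ}{\mathbb{Q}}
\nc{\Cantor}{{\{0,1\}^\bbN}} \nc{\PN}{\mathrm{P}(\bbN)}
\nc{\roth}{[\bbN]^{\infty}} \nc{\Fin}{\mathrm{Fin}}
\nc{\cC}{\mathcal{C}} \nc{\cD}{\mathcal{D}} \nc{\cF}{\mathcal{F}}
\nc{\cG}{\mathcal{G}} \nc{\cH}{\mathcal{H}} \nc{\cK}{\mathcal{K}} \nc{\cU}{\mathcal{U}}
\nc{\fb}{\mathfrak{b}} \nc{\fc}{\mathfrak{c}} \nc{\fd}{\mathfrak{d}}
\nc{\fg}{\mathfrak{g}} \nc{\fu}{\mathfrak{u}}
\nc{\Op}{\mathrm{O}} \nc{\Ga}{\Gamma} \nc{\Om}{\Omega} \nc{\w}{\omega}
\nc{\sone}{\mathsf{S}_1} \nc{\sfin}{\mathsf{S}_\mathrm{fin}} \nc{\ufin}{\mathsf{U}_\mathrm{fin}}
\nc{\sub}{\subseteq} \nc{\spst}{\supseteq} \nc{\sm}{\setminus} \nc{\x}{\times}
\nc{\rest}{{\restriction}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
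\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Separation and products]{Separation and products:\\[0.3cm]
The properties of Menger, Hurewicz and Rothberger can be productive simultaneously}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a model of set theory in which the covering properties of Menger, Hurewicz, Scheepers and Rothberger are all preserved by finite products of sets of real numbers. In this model, disjoint Hurewicz sets are always contained in disjoint $\sigma$-compact sets.
\end{abstract}

\subjclass{Primary: 54D20; Secondary: 03E35, 03E17.}
\keywords{Menger property, Hurewicz property, product space, separation, P-point, selection principles.}

\maketitle

\section{Preface}

A product of two $\sigma$-compact spaces is $\sigma$-compact. Menger and Hurewicz introduced covering properties that they conjectured to characterize $\sigma$-compactness. Both conjectures fail in ZFC; Tsaban's paper on omission of intervals~\cite{Omission} gives a unified account of the counterexamples. One may still ask how much of the behavior of $\sigma$-compact sets the two properties can retain, and products are the basic test.

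By theorems of Zdomskyy and of Repov\v{s}--Zdomskyy, Menger's property is preserved by finite products in the Miller model, and Hurewicz's property is preserved in the Laver model. In each of these models, the other property is not preserved. We construct one model where both are preserved, together with the properties of Scheepers and Rothberger.

For Hurewicz's property we prove a stronger assertion, a separation theorem that fails in both earlier models. Its proof uses a new forcing notion, which destroys a given inseparable pair of Hurewicz sets and preserves all P-points. We then show that preservation of P-points makes this destruction permanent, and also yields the product theorem for Menger sets.

We assume familiarity with iterated proper forcing. Earlier work and the sources of our ideas are discussed in the comments that close the sections.

\section{Scheepers's Problem}
\label{sec:problem}

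\subsection{The properties}

Let $\bbN=\{1,2,\dotsc\}$. We identify the Cantor space $\Cantor$ with the power set $\PN=\roth\cup\Fin$, and an infinite set with its increasing enumeration. A subset of $\roth$ is \emph{bounded} if one function eventually dominates all of its elements. \emph{Almost all} means all but finitely many.

\begin{defn}
A space $X$ is \emph{Menger} if, for all open covers $\cU_1,\cU_2,\dotsc$ of $X$, there are finite sets $\cF_n\sub\cU_n$ such that each point of $X$ is in some set $\bigcup\cF_n$. It is
\begin{enumerate}
\item \emph{Scheepers} if we can have each finite subset of $X$ contained in some set $\bigcup\cF_n$;
\item \emph{Hurewicz} if we can have each point of $X$ in almost all sets $\bigcup\cF_n$;
\item \emph{Rothberger} if we can take the sets $\cF_n$ to be singletons.
\end{enumerate}
\end{defn}

The Scheepers Diagram~\cite{coc2} has five properties of type $\sfin$ or $\ufin$. One is Hurewicz's property $\ufin(\Op,\Ga)$. The others form a chain
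\begin{equation}
\label{eq:chain}
\sfin(\Om,\Om)\longrightarrow\sfin(\Ga,\Om)\longrightarrow\ufin(\Op,\Om)\longrightarrow\sfin(\Op,\Op).
\end{equation}
The last two are the properties of Scheepers and Menger. The first is equivalent to being Menger in all finite powers~\cite[Theorem~3.9]{coc2}. The following problem is recorded in \emph{Open Problems in Topology II}~\cite[Section~6]{OPiT}.

\begin{prob}[Scheepers]
Is any of these five properties consistently preserved by finite products of sets of real numbers?
\end{prob}

\begin{thm}
\label{thm:main}
If ZFC is consistent, then it is consistent with the conjunction of the following assertions.
\begin{enumerate}
\item Any two disjoint Hurewicz sets of real numbers are contained in disjoint $\sigma$-compact sets.
\item Each of the properties of Hurewicz, Menger and Rothberger is preserved by finite products of sets of real numbers.
\end{enumerate}
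\end{thm}

In such a model, a finite product of Menger sets is Menger in all finite powers, and thus has every property in~\eqref{eq:chain}. Therefore, \emph{all five} properties in Scheepers's Problem are preserved by finite products in one and the same model.

\subsection{Hulls}

A \emph{hull} of a set is a $\sigma$-compact set containing it. We use the following characterization~\cite[Theorem~5.7]{coc2} throughout.

\begin{lem}[Just--Miller--Scheepers--Szeptycki]
\label{lem:hull}
A subset $X$ of the real line, or of the Cantor space, is Hurewicz if and only if every $G_\delta$ set containing $X$ contains a hull of $X$.
\end{lem}

The properties of Menger and Hurewicz are preserved by closed subsets, countable unions, continuous images, and products with $\sigma$-compact spaces. Hurewicz subsets of $\roth$ are bounded.

It suffices to prove Theorem~\ref{thm:main} for subsets of the Cantor space and for two factors. Indeed, Rothberger sets of real numbers contain no intervals, so they embed in the Cantor space. For the other assertions, identify the real line with $(0,1)$, and fix a continuous surjection $\pi\colon\Cantor\to[0,1]$. The set $\pi^{-1}[X]$ is homeomorphic to a closed subset of $\Cantor\x X$, so it is Menger or Hurewicz if $X$ is. A product of sets is a continuous image of the product of their preimages. Finally, a hull of $\pi^{-1}[Y]$ that misses $\pi^{-1}[X]$ is mapped to a hull of $Y$ that misses $X$, and Lemma~\ref{lem:hull} then provides a disjoint hull of $X$.

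\begin{lem}
\label{lem:section}
Let $E$ and $E'$ be compact metrizable spaces, $G\sub E\x E'$ be $G_\delta$, and $Q\sub E'$ be $\sigma$-compact. Then the set $\{z\in E:\{z\}\x Q\sub G\}$ is $G_\delta$.
\end{lem}
\begin{proof}
Its complement is the projection of the $\sigma$-compact set $(E\x Q)\sm G$.
\end{proof}

\begin{prop}
\label{prp:sepprod}
If disjoint Hurewicz subsets of the Cantor space always have disjoint hulls, then the product of any two Hurewicz sets $X,Y\sub\Cantor$ is Hurewicz.
\end{prop}
\begin{proof}
Let $G\spst X\x Y$ be $G_\delta$. The set $(X\x\Cantor)\sm G$ is Hurewicz. Its projection on the second coordinate is thus a Hurewicz set disjoint from $Y$. Let $Q$ be a hull of $Y$ that misses this projection. Then $X\x Q$ is a Hurewicz subset of $G$, and therefore has a hull inside $G$.
\end{proof}

\subsection{Comments for Section~\ref{sec:problem}}

Under the Continuum Hypothesis there are two sets that are both Hurewicz and Rothberger, indeed $\gamma$-sets, whose product is not Menger~\cite{MTZ}. Thus, every assertion in Theorem~\ref{thm:main} is independent of ZFC.

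Zdomskyy~\cite{ZdMiller} proved that Menger's property is productive in the Miller model. Repov\v{s} and Zdomskyy~\cite{RZgamma} proved that Hurewicz's property is not productive there. In the Laver model, Hurewicz's property is productive~\cite{ZdSurvey, RZinterplay}, and the properties of Menger and Scheepers are not. K{\l}ad\'z-Duda, Szewczak and Zdomskyy~\cite[Section~1.2]{KSZ} summarize this situation. We know of no earlier model in which Menger's and Hurewicz's properties are both productive.

By Proposition~\ref{prp:sepprod}, the separation assertion fails in the Miller model. It also fails in the Laver model. There, all sets of cardinality $\aleph_1$ are Hurewicz, and one of them is not Lebesgue null~\cite{BlassHBK}. Separation would make every subset of that set relatively Borel, contrary to Ulam's theorem on measures on $\aleph_1$.

\section{Finite subsets of a Hurewicz set}
\label{sec:thick}

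In this section and the next, $E$ is a homeomorphic copy of the Cantor space, $B_1,B_2,\dotsc$ enumerate its clopen subsets, and $X,Y\sub E$ are disjoint Hurewicz sets.

\subsection{Powers of hulls}

The power $Y^k$ need not be Hurewicz. The following lemmas provide a substitute.

\begin{lem}
\label{lem:cap}
Let $G_1,G_2,\dotsc\sub E^k$ be $G_\delta$ sets. If each of them contains the $k$-th power of a hull of $Y$, then so does their intersection.
\end{lem}
\begin{proof}
Take hulls $Q_j$ of $Y$ with $Q_j^k\sub G_j$. By induction on $l\le k$, we choose hulls $P_l$ of $Y$ such that
\[
P_1\x\dotsb\x P_l\x Q_j^{k-l}\sub G_j\quad\text{for all }j.
\]
Given $P_1,\dotsc,P_{l-1}$, each set
\[
\{z\in E: P_1\x\dotsb\x P_{l-1}\x\{z\}\x Q_j^{k-l}\sub G_j\}
\]
is $G_\delta$ (Lemma~\ref{lem:section}) and contains $Q_j$. Let $P_l$ be a hull of $Y$ inside the intersection of these sets. The hull $P_1\cap\dotsb\cap P_k$ is as required.
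\end{proof}

\begin{lem}
\label{lem:baire}
Assume that a $\sigma$-compact set $C\sub E^k$ is covered by Hurewicz sets $H_1,\dotsc,H_k\sub E^k$. Then $C$ is a countable union of compact sets, each contained in some $H_i$.
\end{lem}
\begin{proof}
We may assume that $C$ is compact. Call a subset of $C$ \emph{small} if it is covered by countably many compact sets of the required kind. The union $O$ of all small, relatively open subsets of $C$ is small. Assume that the compact set $P:=C\sm O$ is nonempty.

Fix $i$. If a clopen set $B$ has $B\cap P\sub H_i$, then $B\cap C$ is small, and thus $B\cap P=\emptyset$. It follows that $P\sm H_i$ contains a countable dense subset of $P$. Some hull of $H_i$ misses this countable set, so $H_i\cap P$ is meager in $P$. As this holds for all $i$, we contradict the Baire Category Theorem.
\end{proof}

\begin{lem}
\label{lem:ignore}
Let $Q$ be a hull of $Y$. Every $G_\delta$ set $G\sub E^k$ containing $(Q\sm X)^k$ contains the $k$-th power of a hull of $Y$.
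\end{lem}
\begin{proof}
The $\sigma$-compact set $Q^k\sm G$ is covered by the Hurewicz sets $\{z\in E^k:z_i\in X\}$, for $i\le k$. Apply Lemma~\ref{lem:baire} and project the compact pieces. We obtain a $\sigma$-compact set $N\sub X$ such that every tuple in $Q^k\sm G$ has an entry in $N$. Intersect $Q$ with a hull of $Y$ that misses $N$.
\end{proof}

\subsection{Thick families}

Let $[Q]^{\le k}$ be the family of subsets of $Q$ with at most $k$ elements, including the empty set.

\begin{defn}
Let $\cG$ be a family of finite subsets of $E$. It is \emph{open} (respectively, $G_\delta$) if, for each $k$, the set
\[
\cG^{(k)}:=\{z\in E^k:\{z_1,\dotsc,z_k\}\in\cG\}
\]
is open (respectively, $G_\delta$). It is \emph{thick} if it is $G_\delta$ and, for each $k$, there is a hull $Q$ of $Y$ with $[Q]^{\le k}\sub\cG$. For a finite set $F\sub E$, let $\cG/F:=\{F':F\cup F'\in\cG\}$.
\end{defn}

\begin{prop}
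\label{prp:thick}
\mbox{}
\begin{enumerate}
\item A countable intersection of thick families is thick.
\item A $G_\delta$ family $\cH$ is thick if, for each $k$, there is a hull $Q$ of $Y$ with $[Q\sm X]^{\le k}\sub\cH$.
\item Let $\cG$ be thick. For each $k$ there is a $G_\delta$ set $H\sub E^k$, containing the $k$-th power of a hull of $Y$, such that $\cG/\{z_1,\dotsc,z_k\}$ is thick for all $z\in H$.
\item Let $\cG$ be thick, and $\cH$ be a $G_\delta$ family that is not thick. There is a finite set $F\sub E\sm X$ such that $F\notin\cH$ and $\cG/F$ is thick.
\end{enumerate}
\end{prop}
\begin{proof}
Items (1) and (2) follow from Lemmas~\ref{lem:cap} and~\ref{lem:ignore}.

(3) For $l\ge 0$, take a hull $Q_l$ of $Y$ with $[Q_l]^{\le k+l}\sub\cG$. The set
\[
H_l:=\{z\in E^k:\{z\}\x Q_l^l\sub\cG^{(k+l)}\}
\]
is $G_\delta$ and contains $Q_l^k$. Let $H:=\bigcap_l H_l$, and apply Lemma~\ref{lem:cap}. For $z\in H$, the $G_\delta$ family $\cG/\{z_1,\dotsc,z_k\}$ contains $[Q_l]^{\le l}$ for all $l$.

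(4) By (2), there is $k$ such that $[Q\sm X]^{\le k}\nsubseteq\cH$ for every hull $Q$ of $Y$. Use the hull provided by (3) for this $k$.
\end{proof}

Let $\cG$ be thick. For each $k$, take a hull $Q_k$ of $Y$ with $[Q_k]^{\le k}\sub\cG$, and write it as an increasing union of compact sets $Q_{k,n}$. We call the increasing sequence of families
\[
\cK_n:=\bigcup_{k\le n}[Q_{k,n}]^{\le k}\sub\cG
\]
a \emph{core} of $\cG$. It has two useful properties. First, every $G_\delta$ family containing $\bigcup_n\cK_n$ is thick. Second, the families $\cK_n$ are \emph{compact}, in the following sense. Let $B$ be clopen. If each set $F\in\cK_n$ disjoint from $B$ is contained in a member of a given family of open sets, then finitely many members suffice. This holds because the spaces $(Q_{k,n}\sm B)^k$ are compact.

\subsection{Comments for Section~\ref{sec:thick}}

In Lemma~\ref{lem:cap}, Hurewicz's property is applied $k$ times in succession in order to handle $k$ points. This idea underlies Peng's theorem that Hurewicz's property implies $\sfin(\Ga,\Om)$~\cite[Theorem~23]{Peng}; see also Tsaban's presentation~\cite[Section~3]{Book}.

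\section{Forcing a separation}
\label{sec:forcing}

Borel sets are interpreted in extensions by their codes. Inclusions between Borel sets are absolute.

\subsection{The forcing notion}

A \emph{node} is a finite sequence of clopen subsets of $E$. For a node $s$ extending a node $t$, let
\[
C(t,s):=\bigcap\{s(i):|t|<i\le|s|\},
\]
with $C(t,t):=E$. The node $s$ \emph{keeps} a set $F$ above $t$ if $F\sub C(t,s)$. It \emph{separates $F$ from $K$} above $t$ if, in addition, $s\neq t$ and $K\cap C(t,s)=\emptyset$. For a set $T$ of nodes and $t\in T$, the \emph{cone} $T_t$ consists of $t$ and its extensions in $T$.

\begin{defn}
Let $T$ be a set of nodes, and $R\sub E$ be $\sigma$-compact. Let $\cG(T,R)$ be the family of finite sets $F\sub E$ such that, for each $t\in T$ and each compact set $K\sub R\sm F$, some node in $T$ separates $F$ from $K$ above $t$.

A \emph{condition} in $\bbQ(X,Y)$ is a set $T$ of nodes such that:
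\begin{enumerate}
\item Some element of $T$, its \emph{root}, is an initial segment of all elements of $T$.
\item The family $\cG(T,R)$ is thick for some hull $R$ of $X$. We call $R$ a \emph{witness} for $T$.
\end{enumerate}
A condition $S$ \emph{extends} a condition $T$ if $S\sub T$.
\end{defn}

Conditions need not be closed under initial segments. The set of all nodes is a condition, and there are at most $\fc$ conditions.

\begin{lem}
\label{lem:pieces}
Let $R=\bigcup_jR_j$, with all sets $R_j$ compact. In the definition of $\cG(T,R)$, it suffices to consider the sets $K=B\cap R_j$, for clopen sets $B$ disjoint from $F$. Consequently, the family $\cG(T,R)$ is $G_\delta$.
\end{lem}
\begin{proof}
Given a compact set $K\sub R\sm F$, take a clopen set $B\spst K$ disjoint from $F$. Let $s_0:=t$, and choose nodes $s_j\in T$ separating $F$ from $B\cap R_j$ above $s_{j-1}$. The compact sets $K\cap C(t,s_j)$ decrease and have empty intersection, so one of them is empty.

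For the last assertion, fix $t$, $B$ and $j$. The finite sets that either meet $B$, or are separated from $B\cap R_j$ above $t$ by a node in $T$, form an open family.
\end{proof}

\begin{lem}
\label{lem:keep}
Let $T$ be a condition with witness $R$, and $t\in T$. Let $F\sub E\sm X$ be a finite set with $\cG(T,R)/F$ thick. Then
\[
T_t^F:=\{s\in T_t:F\sub C(t,s)\}
\]
is a condition with root $t$. In particular, the cone $T_t$ is a condition.
\end{lem}
\begin{proof}
The set $R\sm F$ is a hull of $X$, and $\cG(T,R)/F\sub\cG(T^F_t,R\sm F)$.
\end{proof}

The roots of the conditions in the generic filter are pairwise comparable. Their union is an infinite sequence $C_1,C_2,\dotsc$ of clopen sets. For $m\ge 0$, let
\[
L_m:=\bigcap_{n>m}C_n,\qquad L:=\bigcup_mL_m.
\]
The set $L$ is $\sigma$-compact, and the condition $T^F_t$ forces that $F\sub L_{|t|}$.

\subsection{Fusion}

For a condition $S$ with root $t$ and a set $\cD$ of conditions, let $\cH(S,\cD)$ be the family of finite sets that are kept above $t$ by the root of some extension of $S$ in $\cD$. This family is open. The \emph{level} of a node in a condition $T$ is the number of its proper initial segments in $T$.

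\begin{lem}
\label{lem:fusion}
Let $\cC$ be a countable set of conditions, closed under taking cones. Let $\cD_1,\cD_2,\dotsc\sub\cC$ be such that $\cH(S,\cD_n)$ is thick for all $S\in\cC$ and all $n$. Then each condition $T\in\cC$ has an extension $T'$ such that, for each $n$ and each node $t\in T'$ of level at least $n$, the cone $T'_t$ extends a member of $\cD_n$. In particular, all sets $\cD_n$ are predense below $T'$.
\end{lem}
\begin{proof}
Fix a witness $R^S$ for each $S\in\cC$. The intersection $\cG$ of all families $\cG(S,R^S)$ and $\cH(S,\cD_n)$ is thick. Let $\cK_1,\cK_2,\dotsc$ be a core of $\cG$.

\emph{Step 1: A common witness.} Fix a condition $S\in\cC$ with root $t$, a number $n$, and a clopen set $B$. We find an open set $O\spst X$ with the following property.
\begin{enumerate}
\item[$(*)$] For each compact set $K\sub O\cap B$ there is a finite set $N\sub S$ such that every $F\in\cK_n$ disjoint from $B$ is separated from $K$ above $t$ by a node in $N$.
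\end{enumerate}
Write $R^S$ as a union of compact sets $P_1,P_2,\dotsc$, and let $N_0:=\{t\}$. For each $s\in N_{j-1}$ and each $F\in\cK_n$ disjoint from $B$, some node in $S$ separates $F$ from $B\cap P_j$ above $s$. By compactness of $\cK_n$, finitely many of these nodes suffice. Let $N_j$ consist of them. The clopen sets
\[
W_j:=B\cap\bigcup_{s\in N_j}C(t,s)
\]
decrease, and $W_j\cap P_j=\emptyset$. Thus, the open set $O:=E\sm\bigcap_jW_j$ contains $X$. A compact set $K\sub O\cap B$ misses some set $W_j$, and then $N:=N_j$ is as required in $(*)$.

There are countably many triples $(S,n,B)$. As $X$ is Hurewicz, it has a hull $R$ that is contained in all of the corresponding sets $O$. Write $R$ as an increasing union of compact sets $R_n$.

\emph{Step 2: The construction.} We define sets $A_n$ of pairwise incomparable nodes and, for each $t\in A_n$, a condition $S(t)\in\cC$ with root $t$. The set $A_0$ consists of the root of $T$, and the attached condition is $T$.

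Let $t\in A_{n-1}$. By $(*)$, there is a number $l>|t|$ with the following property.
\begin{enumerate}
\item[$(**)$] For each $i\le n$ and each $F\in\cK_n$ disjoint from $B_i$, some node in $S(t)$ of length at most $l$ separates $F$ from $B_i\cap R_n$ above $t$.
\end{enumerate}
Consider the nodes $u$ that are minimal among the nodes in $S(t)$ of length at least $l$. For each such $u$, consider the roots of the extensions of $S(t)_u$ in $\cD_n$. Put the minimal ones among these roots in $A_n$. For each of them, $v$, choose an extension $S(v)\in\cD_n$ of $S(t)_u$ with root $v$.

Let $T':=\bigcup_nA_n$. Then $T'\sub T$, the set $A_n$ is the $n$-th level of $T'$, and $T'_v\sub S(v)$ for all $v\in T'$.

\emph{Step 3: The set $T'$ is a condition.} Let $F\in\cG$, and let $t\in A_{n-1}$ and $l$ be as in Step 2. Assume that a node $s\in S(t)$ of length at most $l$ keeps $F$ above $t$. We claim that $s$ extends to a node in $A_n$ that keeps $F$ above $t$.

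Since $F\in\cG(S(t),R^{S(t)})$, the node $s$ has arbitrarily long extensions in $S(t)$ that keep $F$ above $t$. Thus, one of the minimal nodes $u$ extends $s$ and keeps $F$ above $t$. Since $F\in\cH(S(t)_u,\cD_n)$, one of the roots considered for $u$ keeps $F$ above $u$. Then so does a minimal one, and the claim follows.

Now let $t\in T'$, let $F\in\bigcup_n\cK_n$ be disjoint from $B_i$, and fix $j$. Take $n\ge i,j$, greater than the level of $t$, with $F\in\cK_n$. By repeated use of the claim, some node $t'\in A_{n-1}$ keeps $F$ above $t$. By $(**)$ and the claim, some node in $A_n$ separates $F$ from $B_i\cap R_n$ above $t'$. It separates $F$ from $B_i\cap R_j$ above $t$. By Lemma~\ref{lem:pieces}, the $G_\delta$ family $\cG(T',R)$ contains $\bigcup_n\cK_n$. Hence, it is thick.
\end{proof}

\begin{prop}
\label{prp:proper}
The forcing notion $\bbQ(X,Y)$ is proper. Moreover, for each name $\dot x$ for a point of $\Cantor$, every condition has an extension $T$ such that $T_t$ decides $\dot x\rest n$ whenever $t\in T$ has level at least $n$.
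\end{prop}
\begin{proof}
Let $\cD$ be dense, and $S$ be a condition with root $t$ and witness $R$. Assume that $\cH(S,\cD)$ is not thick. By Proposition~\ref{prp:thick}(4) and Lemma~\ref{lem:keep}, there is a set $F\notin\cH(S,\cD)$ such that $S_t^F$ is a condition. This condition has an extension in $\cD$, and the root of that extension keeps $F$ above $t$; a contradiction. Thus, $\cH(S,\cD)$ is thick.

Let $M$ be a countable elementary submodel of a large $H(\theta)$, containing the forcing notion and the given condition. Let $\cC:=\bbQ(X,Y)\cap M$. All nodes are in $M$. By elementarity, we have $\cH(S,\cD\cap M)=\cH(S,\cD)$ for $S,\cD\in M$. Apply Lemma~\ref{lem:fusion} to the sets $\cD\cap M$, for the dense sets $\cD\in M$. The result is an $M$-generic extension of the given condition.

For the second assertion, take $M$ with $\dot x\in M$, and let $\cD_n$ be the set of conditions in $M$ that decide $\dot x\rest n$.
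\end{proof}

\subsection{Limits of a name}

\begin{lem}
\label{lem:delta}
For $\alpha<\w_1$, let $F_\alpha\sub E$ be finite and $K_\alpha\sub E$ be compact. Assume that $F_\alpha\cap K_\beta=\emptyset$ for $\alpha<\beta$. Then there are $\beta<\gamma$ with $F_\beta\cap K_\gamma=F_\gamma\cap K_\beta=\emptyset$.
\end{lem}
\begin{proof}
There are only countably many clopen sets. Thus, for some $\alpha$, every clopen set containing $F_\alpha$ contains $F_\gamma$ for uncountably many $\gamma$. Let $\beta:=\alpha+1$. Take a clopen set $B\spst F_\alpha$ disjoint from $K_\beta$, and $\gamma>\beta$ with $F_\gamma\sub B$.
\end{proof}

\begin{lem}
\label{lem:limits}
Let $\dot x$ be a name for a point of $\Cantor$. Every condition has an extension $T$ for which there are points $b_t\in\Cantor$ (for $t\in T$), compact sets $R_1\sub R_2\sub\dotsb$ covering $X$, and a thick family $\cG$, such that:
\begin{enumerate}
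\item If $t\in T$ has level at least $n$, then $T_t$ decides $\dot x\rest n$.
\item If $T_t$ decides $\dot x\rest n$, then the decided value is $b_t\rest n$.
\item For all $t\in T$, $n\in\bbN$, $F\in\cG$, and clopen sets $B$ disjoint from $F$, there is a node $s\in T$ separating $F$ from $B\cap R_n$ above $t$, such that $T_s$ forces $\dot x\rest n=b_t\rest n$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $T$ as in Proposition~\ref{prp:proper}, and a witness $R$ for $T$. Then (1) holds.

Fix $t\in T$. A finite binary sequence $\sigma$ \emph{serves} a pair $(F,K)$ if some node $s\in T$ separates $F$ from $K$ above $t$, and $T_s$ forces that $\dot x$ extends $\sigma$. Call $\sigma$ \emph{good} if, for each $k$, there are a countable set $D\sub E\sm X$ and a hull $Q$ of $Y$ such that $\sigma$ serves all pairs $(F,K)$ with
\[
F\in[Q\sm X]^{\le k},\qquad K\sub R\sm(F\cup D)\text{ compact}.
\]
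The empty sequence is good. We show that if $\sigma$ is good, then so is $\sigma0$ or $\sigma1$.

Otherwise, take a number $k$ for which both fail. Take $D$ and $Q$ for the sequence $\sigma$ and the number $2k$. Shrinking $Q$, we may assume that $[Q]^{\le 2k}\sub\cG(T,R)$. By induction on $\beta<\w_1$, choose for $i=0,1$ a pair $(F^i_\beta,K^i_\beta)$ that is not served by $\sigma i$, where $F^i_\beta\in[Q\sm X]^{\le k}$, and $K^i_\beta$ is a compact subset of $R$ disjoint from
\[
F^i_\beta\cup D\cup\bigcup_{\alpha<\beta}(F^0_\alpha\cup F^1_\alpha).
\]
Apply Lemma~\ref{lem:delta} to the sets $F^0_\beta\cup F^1_\beta$ and $K^0_\beta\cup K^1_\beta$. We obtain $\beta<\gamma$ such that the sets
\[
F:=F^0_\beta\cup F^1_\gamma,\qquad K:=K^0_\beta\cup K^1_\gamma
\]
are disjoint. The sequence $\sigma$ serves $(F,K)$, by means of some node $s$. As $F\in\cG(T,R)$, we can extend $s$ in $T$, keeping $F$, until the next digit $i$ of $\dot x$ is decided. Then $\sigma i$ serves $(F,K)$. It therefore serves both $(F^0_\beta,K^0_\beta)$ and $(F^1_\gamma,K^1_\gamma)$; a contradiction.

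Let $b_t$ be a point whose initial segments are all good. Do this for each $t\in T$, and fix a set $D$ for each $t$, each initial segment of $b_t$, and each $k$. The union of these sets is a countable subset of $E\sm X$. Choose compact sets $R_1\sub R_2\sub\dotsb\sub R$ that cover $X$ and miss this union.

For $t\in T$ and $n\in\bbN$, consider the family of finite sets $F$ such that $b_t\rest n$ serves $(F,B\cap R_n)$, with respect to the node $t$, for all clopen sets $B$ disjoint from $F$. This family is $G_\delta$, as in Lemma~\ref{lem:pieces}. It is thick by Proposition~\ref{prp:thick}(2). Let $\cG$ be the intersection of these families. Then (3) holds. Item (2) follows from (3), with $F=B=\emptyset$.
\end{proof}

\subsection{Preserving P-points by omitting intervals}

A nonprincipal ultrafilter $U$ on a countable set is a \emph{P-point} if, for each countable subfamily of $U$, some member of $U$ is almost contained in all of its members. An extension of the universe \emph{preserves P-points} if every P-point of the ground model generates an ultrafilter there. If the extension is by proper forcing, then the generated ultrafilter is again a P-point.

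\begin{prop}
\label{prp:ppoint}
Forcing with $\bbQ(X,Y)$ preserves P-points.
\end{prop}
\begin{proof}
Let $U$ be a P-point, and $\dot x$ be a name for a subset of $\bbN$. Below a given condition, take $T$, $b_t$, $R_n$ and $\cG$ as in Lemma~\ref{lem:limits}.

We first find a nonempty set $T^*\sub T$ such that the sets $b_t$, for $t\in T^*$, are all in $U$ or all outside $U$, and the following holds after shrinking $\cG$ and the sets $R_n$.
\begin{enumerate}
\item[$(\dagger)$] For all $t\in T^*$, $n\in\bbN$, $F\in\cG$, and clopen sets $B$ disjoint from $F$, there is a node $s\in T^*$ separating $F$ from $B\cap R_n$ above $t$, with $b_s\rest n=b_t\rest n$.
\end{enumerate}
For $t\in T$, let $\cH_t$ be the open family of finite sets kept above $t$ by a node $s\in T_t$ with $b_s\in U$.

Assume that all families $\cH_t$ are thick. Let $T^*:=\{t\in T:b_t\in U\}$, and replace $\cG$ by $\cG\cap\bigcap_t\cH_t$. The node provided by Lemma~\ref{lem:limits}(3) extends, keeping $F$, to a node in $T^*$. By Lemma~\ref{lem:limits}(2), we obtain $(\dagger)$.

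Assume that some family $\cH_t$ is not thick. Take a finite set $F_0\sub E\sm X$ with $F_0\notin\cH_t$ and $\cG/F_0$ thick. Let $T^*:=\{s\in T_t:F_0\sub C(t,s)\}$. Then $b_s\notin U$ for all $s\in T^*$. Write $F_0$ as a decreasing intersection of clopen sets $W_n$. Replace $\cG$ by $\cG/F_0$, and $R_n$ by $R_n\sm W_n$. We obtain $(\dagger)$ by applying Lemma~\ref{lem:limits} to the sets $F\cup F_0$ and $B\sm W_n$.

Replacing $\dot x$ and the sets $b_t$ by their complements if needed, assume that $b_t\in U$ for all $t\in T^*$. Take a set $a\in U$ that is almost contained in all of them. Let $\cK_1,\cK_2,\dotsc$ be a core of $\cG$. For $t\in T^*$ and $n\in\bbN$, compactness provides a finite set $N(t,n)$ of nodes $s$ as in $(\dagger)$ that suffices for all $F\in\cK_n$ and all $B\in\{B_1,\dotsc,B_n\}$ disjoint from $F$.

Enumerate $T^*=\{t_1,t_2,\dotsc\}$. Choose numbers $1=n_1<n_2<\dotsb$ such that, for all $i$, all $j\le n_i$ and all $s\in N(t_j,n_i)$,
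\[
s\in\{t_1,\dotsc,t_{n_{i+1}}\}\quad\text{and}\quad a\sm b_s\sub[1,n_{i+1}].
\]
As $U$ is an ultrafilter, there is a set $a'\in U$ with $a'\sub a\cap b_{t_1}$ that omits the intervals $(n_i,n_{i+1}]$ for all $i\in I$, where $I$ is either the set of even numbers or the set of odd numbers.

We build a set $S\s\relax$ of nodes in $T^*$. Begin with the node $t_1$. For each $i\in I$, in increasing order, add the sets $N(t,n_i)$ for all nodes $t$ present before this step. These nodes $t$ are among $t_1,\dotsc,t_{n_i}$. By Lemma~\ref{lem:pieces}, the family $\cG(S,\bigcup_nR_n)$ contains $\bigcup_n\cK_n$. Thus, $S$ is a condition with root $t_1$.

We have $a'\sub b_s$ for all $s\in S$, by induction on the construction. Indeed, let $s\in N(t,n_i)$ be added at step $i$. On the interval $[1,n_i]$, the sets $b_s$ and $b_t$ agree. The set $a'$ omits the interval $(n_i,n_{i+1}]$. Above $n_{i+1}$, the set $b_s$ contains $a$.

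Let $n\in a'$. Every extension $S'$ of $S$ has a node $s$ of level at least $n$ in $T$. By Lemma~\ref{lem:limits}(1,2), the cone $S'_s$ forces that $n\in\dot x$. Hence, $S$ forces that $a'\sub\dot x$.
\end{proof}

\subsection{The generic $\sigma$-compact set}

\begin{prop}
\label{prp:avoid}
In the extension by $\bbQ(X,Y)$, for each $m$, every countable subset of $L_m$ is disjoint from some hull of $X$ coded in the ground model.
\end{prop}
\begin{proof}
Assume that a condition forces that $\dot x=(\dot x(1),\dot x(2),\dotsc)$ is a sequence in $L_m$. We may assume that its root has length at least $m$. The space $E^\bbN$ is homeomorphic to $\Cantor$. Thus, Lemma~\ref{lem:limits} provides $T$, $\cG$, the sets $R_n$, and points $b_t\in E^\bbN$.

Some hull of $X$ misses all those points $b_t(i)$ that are not in $X$. Write it as an increasing union of compact sets, and intersect $R_n$ with the $n$-th of them. The conclusion of Lemma~\ref{lem:limits} remains valid, and now $b_t(i)\in\bigcup_nR_n$ only if $b_t(i)\in X$.

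Let $\cC:=\{T_t:t\in T\}$. Let $\cD_{i,j}$ be the set of members of $\cC$ that force $\dot x(i)\notin R_j$. We check that the open family $\cH(T_t,\cD_{i,j})$ is thick.

Assume that $b_t(i)\notin R_j$. For large $n$, the equality $\dot x\rest n=b_t\rest n$ implies that $\dot x(i)\notin R_j$. By Lemma~\ref{lem:limits}(3), our family contains $\cG$.

Assume that $b_t(i)\in R_j$. Then $b_t(i)\in X$, so $E\sm\{b_t(i)\}$ is a hull of $Y$. Thus, the sets $F\in\cG$ with $b_t(i)\notin F$ form a thick family. Given such a set $F$, take a clopen neighborhood $B$ of $b_t(i)$ disjoint from $F$. Apply Lemma~\ref{lem:limits}(3) with a large $n\ge j$. We obtain a node $s$ separating $F$ from $B\cap R_j$ above $t$, such that $T_s$ forces $\dot x(i)\in B$. This cone also forces that $\dot x(i)\in L_m\sub C(t,s)$. It follows that $T_s\in\cD_{i,j}$, and thus $F\in\cH(T_t,\cD_{i,j})$.

By Lemma~\ref{lem:fusion}, some extension of $T$ forces that $\dot x(i)\notin\bigcup_jR_j$ for all $i$.
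\end{proof}

\begin{prop}
\label{prp:hit}
Let $X_0,Y_0\sub\Cantor$ be disjoint Hurewicz sets such that every hull of $Y_0$ meets $X_0$. Let
\[
E:=\Cantor\x\PN,\qquad X:=X_0\x\Fin,\qquad Y:=Y_0\x\Fin.
\]
For each $u\in\roth$, the forcing notion $\bbQ(X,Y)$ forces that $L$ contains a point $(x,v)$, where $x\in X_0$ and $v$ is an infinite subset of $u$.
\end{prop}
\begin{proof}
Let $T$ be a condition with root $t$ and witness $R$. By Proposition~\ref{prp:thick}(3), there is a $G_\delta$ set $H\spst Y$ such that $\cG(T,R)/\{z\}$ is thick for all $z\in H$. The $G_\delta$ set $\{x:\{x\}\x\Fin\sub H\}$ contains $Y_0$. It thus contains a hull of $Y_0$, and hence a point $x\in X_0$.

The set $\{v\sub u:(x,v)\in H\}$ is $G_\delta$ and contains all finite subsets of $u$. Being comeager in the power set of $u$, it contains an infinite set $v$. Then $(x,v)\notin X$. By Lemma~\ref{lem:keep}, the set $T_t^{\{(x,v)\}}$ is a condition. It forces that $(x,v)\in L$.
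\end{proof}

\subsection{Comments for Section~\ref{sec:forcing}}

Separating sets by a generic sequence of clopen sets is a form of Solovay's almost disjoint coding. The usual finite conditions add Cohen reals, and thus destroy P-points. Our use of trees follows Miller's rational perfect set forcing~\cite{Miller84}. Guzm\'an and Kalajdzievski~\cite{GK} used Sabok's filter version of that forcing to diagonalize a filter while preserving P-points. The last part of the proof of Proposition~\ref{prp:ppoint} follows the pattern of Miller and of Blass--Shelah~\cite{BS87}. The argument of Lemma~\ref{lem:delta} is folklore.

The additional difficulty here is to retain, below every condition, the option of removing the points of $X$. For this reason, the definition of $\cG(T,R)$ requires separation of $F$ from $K$ even when $F$ meets $X$ or $K$ meets $Y$.

\section{New reals near old countable sets}
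\label{sec:near}

\begin{lem}
\label{lem:slalom}
Assume the Continuum Hypothesis. Let $U$ be a P-point, and $\Phi_1,\Phi_2,\dotsc$ be finite sets. Let $f\in\prod_k\Phi_k$ belong to an extension that preserves P-points. Then the ground model contains a set $a\in U$ and a sequence of sets $\Lambda_k\sub\Phi_k$, with $|\Lambda_k|\le k$, such that $f(k)\in\Lambda_k$ for all $k\in a$.
\end{lem}
\begin{proof}
Let $J:=\{(k,c):k\in\bbN,\ c\in\{0,1\}^{\Phi_k}\}$. For $A\sub J$, let $\mu_k(A)$ be the proportion of functions $c\in\{0,1\}^{\Phi_k}$ with $(k,c)\in A$. Call $A$ \emph{positive} if $2^k\mu_k(A)$ tends to infinity along $U$. The set $J$ is positive. If a union of two sets is positive, then so is one of them.

Let $A_1\spst A_2\spst\dotsb$ be positive sets. The sets $a_n:=\{k:2^k\mu_k(A_n)\ge n\}$ are in $U$. Take a set $a^*\in U$ that is contained in $a_1$ and almost contained in each $a_n$. For $k\in a^*$, let $n(k)$ be the largest $n\le k$ with $k\in a_n$. Then $n(k)$ tends to infinity. Thus, the set
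\[
\{(k,c):k\in a^*,\ (k,c)\in A_{n(k)}\}
\]
is positive, and is almost contained in each $A_n$.

By the Continuum Hypothesis, we can therefore construct an almost decreasing $\w_1$-sequence of positive sets that generates, together with the cofinite sets, an ultrafilter on $J$. This is a P-point, and all of its members are positive. It generates an ultrafilter in the extension. Hence, there are a positive set $A$ in the ground model and a digit $i$ such that $c(f(k))=i$ for all $(k,c)\in A$.

Let $a:=\{k:\mu_k(A)\ge 2^{-k}\}\in U$. For $k\in a$, let
\[
\Lambda_k:=\{v\in\Phi_k:c(v)=i\text{ whenever }(k,c)\in A\}.
\]
Then $f(k)\in\Lambda_k$, and $2^{-k}\le\mu_k(A)\le2^{-|\Lambda_k|}$. For $k\notin a$, let $\Lambda_k:=\emptyset$.
\end{proof}

A condition in \emph{Miller forcing} is a tree of finite increasing sequences of natural numbers, in which every node extends to a \emph{splitting node}, one with infinitely many immediate successors. This forcing is proper and preserves P-points~\cite{Miller84}.

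\begin{prop}
\label{prp:near}
Let $V$ satisfy the Continuum Hypothesis, and let $m$ be a Miller real over $V$. Let $x\in\Cantor$ belong to an extension of $V[m]$ that preserves the P-points of $V[m]$. Then there is a set $D\sub\Cantor$, countable in $V$, such that $x$ is in every open superset of $D$ coded in $V$.
\end{prop}
\begin{proof}
Fix a P-point $U\in V$. Put $m(0):=0$. For $u\in U$, let
\[
u/m:=\{k:u\cap(m(k-1),m(k)]\neq\emptyset\}.
\]
These sets generate a finite-to-one image of the P-point generated by $U$ in $V[m]$. This image is a P-point. The Continuum Hypothesis holds in $V[m]$. By Lemma~\ref{lem:slalom}, there are $u\in U$ and, in $V[m]$, a sequence of sets $\Lambda_k\sub\{0,1\}^{m(k)}$ with $|\Lambda_k|\le k$, such that
\[
x\rest m(k)\in\Lambda_k\quad\text{for all }k\in u/m.
\]
Write $[\Lambda]$ for the set of points extending a member of $\Lambda$. Fix a name for the sequence $\Lambda_1,\Lambda_2,\dotsc$, such that the stated bounds on lengths and cardinalities are forced.

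In $V$, the Miller conditions $p$ with the following properties, for each splitting node $t\in p$ and $k:=|t|+1$, are dense.
\begin{enumerate}
\item For each successor $t^\frown l\in p$, the part of $p$ through $t^\frown l$ decides a value $\Lambda_{t,l}$ for $\Lambda_k$.
\item There is a finite set $D_t\sub\Cantor$ such that each open superset of $D_t$ contains $[\Lambda_{t,l}]$ for almost all of these $l$.
\end{enumerate}
Indeed, at the first splitting node, shrink the tree above each successor to obtain (1). The sets $\Lambda_{t,l}$ have at most $k$ elements, each of length $l$. By compactness of $\Cantor$, item (2) holds after passing to an infinite set of successors. Repeat this at the next splitting node above each remaining successor, and so on.

Take such a condition $p$ in the generic filter, and let $D:=\bigcup_tD_t$. Let $O\spst D$ be open and coded in $V$. Given an extension $q$ of $p$, take a splitting node $t\in q$, and let $k:=|t|+1$. Choose a successor $t^\frown l\in q$ so large that $[\Lambda_{t,l}]\sub O$, and $u$ has an element greater than all entries of $t$ and at most $l$. The part of $q$ through $t^\frown l$ forces that $k\in u/m$ and $[\Lambda_k]\sub O$. By genericity, there is such a number $k$. Then $x\in[\Lambda_k]\sub O$.
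\end{proof}

\subsection{Comments for Section~\ref{sec:near}}

Approximating new reals by countable sets of old ones is the main idea in Zdomskyy's product theorem~\cite{ZdMiller}. There, the approximation comes from an analysis of iterated Miller forcing. Proposition~\ref{prp:near} needs just one Miller real, which leaves us free to use other forcing notions later. Lemma~\ref{lem:slalom} is a version, along a prescribed P-point, of the weak Laver property. Zapletal~\cite{Zapletal} established the connection between that property and preservation of P-points.

\section{The model}
\label{sec:model}

\subsection{The iteration}

Begin with the constructible universe $V$. Fix a stationary set $\Sigma\sub\w_2$ of ordinals of cofinality $\w_1$, such that the remaining ordinals of cofinality $\w_1$ also form a stationary set. Write $H(\aleph_2)$ as a continuous increasing union of sets $M_\alpha$, for $\alpha<\w_2$, of cardinality at most $\aleph_1$. By $\diamondsuit(\Sigma)$, there are pairs $(A_\alpha,A'_\alpha)$, for $\alpha\in\Sigma$, such that for all $A,A'\sub H(\aleph_2)$ we have
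\[
(A\cap M_\alpha,\ A'\cap M_\alpha)=(A_\alpha,A'_\alpha)
\]
for stationarily many $\alpha\in\Sigma$.

We define a countable support iteration $\bbP_\alpha$, for $\alpha\le\w_2$, with generic extensions $V_\alpha$. Assume that $\alpha\in\Sigma$, and that $A_\alpha$ and $A'_\alpha$ are $\bbP_\alpha$-names whose values $X_\alpha$ and $Y_\alpha$ are disjoint Hurewicz subsets of $\Cantor$ in $V_\alpha$. Then we force at stage $\alpha$ with
\[
\bbQ(X_\alpha\x\Fin,\ Y_\alpha\x\Fin).
\]
In all other cases we use Miller forcing.

The iterands are proper and have cardinality at most $\fc$. We use the standard facts about such iterations~\cite{Abraham, ShelahPIF}. The forcing $\bbP_{\w_2}$ is proper and has the $\aleph_2$-chain condition. The Continuum Hypothesis holds in $V_\alpha$ for $\alpha<\w_2$. No real appears for the first time at a limit stage of uncountable cofinality. Conditions, and names for reals, may be taken in $H(\aleph_2)$.

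Every iterand preserves P-points (Proposition~\ref{prp:ppoint}). Blass and Shelah~\cite[Theorem~4.1]{BS87} proved that a countable support iteration of proper forcing notions that preserve a given P-point also preserves it. Applying this to the tails of our iteration, we see that $V_{\w_2}$ preserves the P-points of each model $V_\alpha$. Thus:
\begin{enumerate}
\item[$(\ddagger)$] If Miller forcing is used at stage $\alpha$, then Proposition~\ref{prp:near} applies over $V_\alpha$ to all reals of $V_{\w_2}$.
\end{enumerate}
Fix a P-point $U\in V$. It has $\aleph_1$ elements, and is a base for an ultrafilter in $V_{\w_2}$.

\emph{From now on, we work in $V_{\w_2}$.} An assertion holds for \emph{typical} $\alpha$ if it holds for all ordinals $\alpha$ of cofinality $\w_1$ in some closed unbounded subset of $\w_2$. By the chain condition, stationary subsets of $\w_2$ in $V$ remain stationary.

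Every set $X$ of reals has a name $\dot X\sub H(\aleph_2)^V$ consisting of pairs $(\tau,p)$ where, for some $\beta<\w_2$, we have $p\in\bbP_\beta$ and $\tau$ is a $\bbP_\beta$-name for a real. We use only such names.

\begin{lem}
\label{lem:reflect}
\mbox{}
\begin{enumerate}
\item Let $h$ assign to each real a set of at most $\aleph_1$ reals. For typical $\alpha$, we have $h(r)\sub V_\alpha$ for all reals $r\in V_\alpha$.
\item Let $X$ be a set of reals. For typical $\alpha$, the set $\dot X\cap M_\alpha$ is a $\bbP_\alpha$-name with value $X\cap V_\alpha$. In particular, $X\cap V_\alpha\in V_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\beta<\w_2$. There are $\aleph_1$ reals in $V_\beta$, and $|M_\beta|\le\aleph_1$. Thus, there is an ordinal $\gamma(\beta)<\w_2$ with the following properties. We have $h(r)\sub V_{\gamma(\beta)}$ for all reals $r\in V_\beta$. The set $\dot X\cap M_\beta$ is a $\bbP_{\gamma(\beta)}$-name. Each point of $X\cap V_\beta$ is the value of $\tau$ for some pair $(\tau,p)\in\dot X\cap M_{\gamma(\beta)}$ with $p$ in the generic filter. Every ordinal of cofinality $\w_1$ that is closed under the function $\gamma$ is as required.
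\end{proof}

\subsection{Hurewicz sets}

\begin{thm}
\label{thm:sep}
In $V_{\w_2}$, any two disjoint Hurewicz sets $X,Y\sub\Cantor$ have disjoint hulls.
\end{thm}
\begin{proof}
Assume otherwise. By Lemma~\ref{lem:hull}, every hull of $Y$ meets $X$. By Lemma~\ref{lem:reflect} and the choice of the pairs $(A_\alpha,A'_\alpha)$, there is $\alpha\in\Sigma$ such that:
\begin{enumerate}
\item $A_\alpha$ and $A'_\alpha$ are $\bbP_\alpha$-names with values $X_\alpha=X\cap V_\alpha$ and $Y_\alpha=Y\cap V_\alpha$.
\item Every Borel set coded in $V_\alpha$ that contains $X_\alpha$ contains $X$, and similarly for $Y$.
\item Every $G_\delta$ set coded in $V_\alpha$ that contains $X$ contains a hull of $X$ coded in $V_\alpha$, and similarly for $Y$.
\end{enumerate}
For (2), we assign to a code for a Borel set a point of $X$ outside that set, if there is one. For (3), we assign a code for a hull.

By (2) and (3), the sets $X_\alpha$ and $Y_\alpha$ are Hurewicz in $V_\alpha$. By (2), a hull of $Y_\alpha$ in $V_\alpha$ that missed $X_\alpha$ would contain $Y$ and miss $X$. Thus, at stage $\alpha$ we forced as in Proposition~\ref{prp:hit}. Let $L=\bigcup_mL_m$ be the resulting $\sigma$-compact set.

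We show that $L\cap(X\x\Fin)=\emptyset$. Let $z\in L_m$. Miller forcing is used at stage $\alpha+1$. By $(\ddagger)$, there is a set $D$, countable in $V_{\alpha+1}$, such that $z$ is in every open superset of $D$ coded in $V_{\alpha+1}$. By Proposition~\ref{prp:avoid}, the set $D\cap L_m$ misses a hull $R$ of $X_\alpha\x\Fin$ coded in $V_\alpha$. The complement of $R\cap L_m$ is then a $G_\delta$ superset of $D$ coded in $V_{\alpha+1}$, so it contains $z$. Hence, $z\notin R$. On the other hand, applying (2) to the Borel set $\{x:\{x\}\x\Fin\sub R\}$, we have $X\x\Fin\sub R$.

The set $L\cap(X\x\PN)$ is Hurewicz. By the previous paragraph, its projection $W$ on the second coordinate is a subset of $\roth$. Thus, $W$ is bounded. It follows that there is a partition of $\bbN$ into finite intervals such that each member of $W$ meets almost all of them~\cite[Lemma~6.2]{Omission}. As $U$ is a base for an ultrafilter, some set $u\in U$ omits every second interval. By Proposition~\ref{prp:hit}, some member of $W$ is a subset of $u$; a contradiction.
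\end{proof}

\subsection{Menger and Rothberger sets}

Recall that $\fu$ is the minimal cardinality of a base for a nonprincipal ultrafilter. A subset of $\roth$ is \emph{groupwise dense} if it is closed under infinite almost subsets and, for each partition of $\bbN$ into finite intervals, it contains a union of infinitely many of these intervals. The cardinal $\fg$ is the minimal number of groupwise dense families with empty intersection. It is at most the dominating number $\fd$~\cite{BlassHBK}.

\begin{lem}
In $V_{\w_2}$, we have $\fu=\aleph_1$ and $\fg=\fd=\fc=\aleph_2$.
\end{lem}
\begin{proof}
The base $U$ shows that $\fu=\aleph_1$, and we have $\fc\le\aleph_2$. Consider $\aleph_1$ groupwise dense families. By Lemma~\ref{lem:reflect}, there is $\alpha\notin\Sigma$ such that the intersection of each of them with $V_\alpha$ belongs to $V_\alpha$ and is groupwise dense there. Blass~\cite{Blass89} proved that the range of a Miller real is almost contained in a member of every groupwise dense family of the ground model. Thus, the range of the Miller real added at stage $\alpha$ belongs to all of the given families.
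\end{proof}

We need two consequences of the inequality $\fu<\fg$. The first is due to Zdomskyy~\cite{ZdSemi}. The second combines his theorem that Menger sets are then Scheepers~\cite[Corollary~2]{ZdSemi} with near coherence of filters~\cite[Section~5]{KSZ}.

\begin{lem}
\label{lem:ug}
Assume that $\fu<\fg$, and let $X\sub\Cantor$.
\begin{enumerate}
\item If $X$ is Rothberger, then it is Hurewicz.
\item If $X$ is Menger then, for each nonprincipal ultrafilter and all open covers $\cU_1,\cU_2,\dotsc$ of $X$, there are finite sets $\cF_n\sub\cU_n$ such that $\{n:x\in\bigcup\cF_n\}$ is in the ultrafilter for all $x\in X$.
\end{enumerate}
\end{lem}

\begin{thm}
\label{thm:menger}
In $V_{\w_2}$, the product of any two Menger sets $X,Y\sub\Cantor$ is Menger.
\end{thm}
\begin{proof}
We first observe that a Menger subset of a $G_\delta$ set $H$ is covered by $\aleph_1$ compact subsets of $H$. Write $H$ as a decreasing intersection of open sets $H_n$. Apply Lemma~\ref{lem:ug}(2) to the ultrafilter generated by $U$, and to the covers by clopen subsets of $H_n$. The required compact sets are $\bigcap_{n\in u}\bigcup\cF_n$, for $u\in U$.

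Let $\cU_1,\cU_2,\dotsc$ be covers of $X\x Y$ by open subsets of $\Cantor\x\Cantor$. Let $G_n:=\bigcap_{i\le n}\bigcup\cU_i$, and $G:=\bigcap_nG_n$. By Lemma~\ref{lem:reflect}(1), there is $\alpha\notin\Sigma$ such that:
\begin{enumerate}
\item The sequence $G_1,G_2,\dotsc$ is coded in $V_\alpha$.
\item If a set $D\sub\Cantor$ is countable in $V_\alpha$, then $D\cap X\in V_\alpha$.
\item If a $G_\delta$ set $H$ coded in $V_\alpha$ contains $X$, then $X$ is covered by the compact subsets of $H$ coded in $V_\alpha$, and similarly for $Y$.
\end{enumerate}
We show that each point $(x,y)\in X\x Y$ is in a compact subset of $G$ coded in $V_\alpha$.

By $(\ddagger)$, there is a set $D$, countable in $V_\alpha$, such that $x$ is in every open superset of $D$ coded in $V_\alpha$. By (2) and (3), the point $x$ is in a compact set $P$, coded in $V_\alpha$, that misses $D\sm X$. If an open set $O$ coded in $V_\alpha$ contains $D\cap X$, then $O\cup(\Cantor\sm P)$ contains $D$, and thus $x\in O$. We may therefore assume that $D\sub X$. Write $D=\{d_1,d_2,\dotsc\}$ in $V_\alpha$.

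The $G_\delta$ set $\{y':D\x\{y'\}\sub G\}$ contains $Y$. By (3), there is a compact set $K$, coded in $V_\alpha$, with $y\in K$ and $D\x K\sub G$. In $V_\alpha$, choose clopen sets $W_n\spst\{d_1,\dotsc,d_n\}$ with $W_n\x K\sub G_n$.

For each $u\in U$, the open set $\bigcup_{n\in u}W_n$ is coded in $V_\alpha$ and contains $D$. It therefore contains $x$. Thus, the set $\{n:x\in W_n\}$ meets every member of $U$. As $U$ is a base for an ultrafilter, this set contains some $u\in U$. Then
\[
(x,y)\in\Bigl(\bigcap_{n\in u}W_n\Bigr)\x K\sub G,
\]
as required.

It follows that $X\x Y$ is contained in a union of $\aleph_1$ compact subsets of $G$. A union of fewer than $\fd$ compact sets is Menger. Hence, there are finite sets $\cF_n\sub\cU_n$ that together cover $X\x Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work in $V_{\w_2}$. The separation assertion is Theorem~\ref{thm:sep}. Hurewicz's property is productive by Proposition~\ref{prp:sepprod}, and Menger's property by Theorem~\ref{thm:menger}.

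Let $X$ and $Y$ be Rothberger sets of real numbers. They have strong measure zero, and are Hurewicz by Lemma~\ref{lem:ug}(1). Thus, $X\x Y$ is Hurewicz. Scheepers~\cite{Scheepers99} proved that a product of two strong measure zero sets has strong measure zero if one of the factors is Hurewicz. Fremlin and Miller~\cite{FM88} proved that a Hurewicz metric space of strong measure zero is Rothberger. Hence, $X\x Y$ is Rothberger.
\end{proof}

\subsection{Comments for Section~\ref{sec:model}}

The proof of Theorem~\ref{thm:menger} follows Zdomskyy's strategy~\cite{ZdMiller}, with Proposition~\ref{prp:near} in place of his analysis of the Miller model. It applies to every countable support iteration of length $\w_2$, over our ground model, of proper forcing notions of cardinality $\aleph_1$ that preserve P-points, provided that Miller forcing is used at stationarily many stages of cofinality $\w_1$.

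The iteration treats a Hurewicz set $X$ only through its part in $V_\alpha$. Points of $X$ that appear later could, a priori, fall in the generic set $L$. Propositions~\ref{prp:avoid} and~\ref{prp:near} rule this out. This is why Theorem~\ref{thm:sep} needs no restriction on the cardinalities of the sets, or on their compact subsets.

\section{Concluding remarks}

Hurewicz's Conjecture is false, since the union of a $\fb$-scale with $\Fin$ is Hurewicz and not $\sigma$-compact~\cite{Omission}. In our model, a substantial part of it survives: Hurewicz sets that are disjoint can always be enlarged to $\sigma$-compact sets that are still disjoint.

Theorem~\ref{thm:main} covers seven of the eleven properties in the Scheepers Diagram. These are the five in Scheepers's Problem, Rothberger's property, and $\sone(\Om,\Om)$, which is Rothberger's property in all finite powers. We have not treated $\sone(\Om,\Ga)$, $\sone(\Ga,\Ga)$, $\sone(\Ga,\Om)$ and $\sone(\Ga,\Op)$.

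\begin{prob}
Is it consistent that all eleven properties in the Scheepers Diagram are preserved by finite products of sets of real numbers?
\end{prob}

\end{document}
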